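\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Hyp}{\mathscr{H}}

\begin{document}

\title{{\bf Circular Resolution and Sherali-Adams\\ Without Normal Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Circular Resolution proof may contain cycles, provided that its
inferences can be weighted so that only hypotheses are consumed more
than they are produced. Atserias and Lauria showed that this system is
equivalent to Sherali-Adams, with width corresponding to degree. The
harder half of their proof rewrites a Sherali-Adams proof into a normal
form and then translates each kind of term. We give a shorter proof
that does no rewriting. It keeps only terms that multiply
$\pm(1-X-\bar X)$, and reads each as a split or a cut whose flow is its
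coefficient. All the flow conditions follow at once by applying one
linear map to the given identity. The width is at most the degree, and
the length is linear in the monomial size when weakening a hypothesis
or an axiom counts as one step. Performing these weakenings literal by
literal costs a factor of the degree, here as in the original
construction, and we show that this factor cannot be avoided.
\end{abstract}

\section{Introduction}

In an ordinary proof a formula must be derived before it is used. The
\emph{circular proofs} of Atserias and Lauria~\cite{AL} replace this
requirement by an accounting condition. Each inference carries a
positive \emph{flow}, and the \emph{balance} of a formula is the flow
that produces it minus the flow that consumes it. The goal must have
positive balance, and only hypotheses may have negative balance.

The main theorem of~\cite{AL} says that Circular Resolution has the
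same power as the Sherali-Adams proof system~\cite{SA} for deriving
clauses from clauses. One direction is a double count: adding up the
inferences of a circular proof, weighted by their flows, gives a
Sherali-Adams identity. The other direction takes more work, because an
arbitrary Sherali-Adams identity does not look like such a sum. It has
powers of variables, products of a variable with its twin, multiples of
hypotheses, and multiples of~$X-X^2$.

\paragraph{A direct proof}
In~\cite{AL} the identity is first turned into a multilinear one over a
different list of basic polynomials. This takes a case analysis on each
term, together with the uniqueness of multilinear representations. The
resulting terms are sorted into five classes, four of which are
translated into pieces of a proof-graph. The balances are then checked
for each kind of vertex.

We leave the identity as it is and change the space in which it is
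read. Call a clause \emph{initial} if it is a weakening of a hypothesis
or of an axiom. Such a clause can be supplied in any amount, so its
balance does not matter. We therefore work with vectors that have one
coordinate for each \emph{non-initial} clause, and map every monomial to
its clause, ignoring exponents. Under this map the multiples of
hypotheses and of~$X-X^2$ vanish. So does $M(1-X-\bar X)$ if the
monomial~$M$ contains~$X$ or~$\bar X$. What remains of the identity is
the flow condition for a set of cuts and splits. The whole verification
is the four-line computation~\eqref{eqn:four} below. It needs no normal
form, no uniqueness theorem and no intermediate proof system.

\paragraph{Earlier work}
Sherali-Adams was known to simulate Resolution before circular proofs
were introduced~\cite{DMR,ALN}. The correspondence between cuts and
splits on one side and multiples of~$1-X-\bar X$ on the other is taken
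from~\cite{ALN,AL}; it is also used in~\cite{FMSV}. Our proof of the
easier direction is the double count of~\cite{AL}, and the simulation
of weakening by splits comes from there too.

Bonet and Levy~\cite{BL} and Larrosa and Rollon~\cite{LR} showed that
Circular Resolution is equivalent to forms of MaxSAT Resolution with
negative weights. Bonacina, Bonet and Levy~\cite{BBL} obtain the theorem
as part of a three-way equivalence with Weighted Resolution, and also
treat unary coefficients and Nullstellensatz. The view of balances as
signed weights on clauses is central to those papers.

Ignoring exponents is the linearization step of Sherali and
Adams~\cite{SA}. Discarding monomials divisible by~$X\bar X$ is also
standard. It is used, for example, by Braulov, Filmus and
Smal~\cite{BFS} to compare Nullstellensatz with the Hitting system
of~\cite{FHRSV}, in which weakenings of hypotheses come for free. Our
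contribution is the observation that linearizing modulo all initial
clauses makes both the normalization and the vertex-by-vertex check
unnecessary.

\section{Preliminaries}

The proof systems and the encoding of clauses are those of~\cite{AL}.

\subsection{Clauses and Monomials}

The \emph{literals} are the variables $X_1,\ldots,X_n$ and their
negations $\bar X_1,\ldots,\bar X_n$. A \emph{clause} is a set of
literals, and $C\vee D$ denotes union. A clause is a \emph{tautology} if
it contains a variable and its negation.

We also use the $2n$ literals as independent variables of polynomials.
For a clause~$C$, and for a monomial~$M$ with arbitrary exponents, let
\[
M_C:=\prod_{\ell\in C}\bar\ell,\qquad T(C):=-M_C,\qquad
C_M:=\{\bar\ell:\ell\text{ divides }M\}.
\]
The clause~$C$ is encoded by the inequality $T(C)\geq0$. Note that
$C_{M_C}=C$ and $C_{MN}=C_M\vee C_N$.

\subsection{Circular Resolution}

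The rules are \emph{axiom}, \emph{(symmetric) cut} and \emph{split}:
\[
\frac{}{X\vee\bar X}\qquad\qquad
\frac{D\vee X\qquad D\vee\bar X}{D}\qquad\qquad
\frac{D}{D\vee X\qquad D\vee\bar X}.
\]
We speak of a cut or a split \emph{on $(D,X)$}. One conclusion of a
split may be omitted.

A \emph{pre-proof} is a directed bipartite graph, not necessarily
acyclic. Its \emph{formula-vertices} are labelled by clauses. Its
\emph{inference-vertices} are labelled by instances of the rules, with
edges coming from their premises and going to their conclusions. A
\emph{flow assignment} gives each inference-vertex~$v$ a weight
$F(v)>0$. The \emph{balance}~$B(u)$ of a formula-vertex~$u$ is the total
flow of its in-neighbours minus that of its out-neighbours, and~$u$ is a
\emph{source} if $B(u)<0$. The pre-proof is a \emph{proof of~$A$ from} a
set of clauses~$\Hyp$ if, under some flow assignment, all sources are
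labelled in~$\Hyp$ and some vertex labelled~$A$ has positive balance. We
also count a hypothesis as a one-vertex proof of itself.

The \emph{length} of a proof is its number of vertices, its \emph{size}
is the total number of symbols in the labels of its formula-vertices,
and its \emph{width} is the largest number of literals in such a label.
By scaling, the strict inequalities on the flows and on the balance of
the goal may be replaced by~``$\geq1$''. Hence rational flows for a given
proof can be found in polynomial time by linear
programming~\cite{Schrijver}.

\subsection{Sherali-Adams Proof System}

A \emph{Sherali-Adams proof of~$A$ from~$\Hyp$} is a polynomial identity
\begin{equation}
\sum_{j=1}^t Q_jP_j=T(A). \label{eqn:sa}
\end{equation}
Each~$Q_j$ has non-negative rational coefficients, written in binary,
and each~$P_j$ is one of
\[
1,\qquad T(H),\qquad \pm(X-X^2),\qquad \pm(1-X-\bar X),
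\]
where $H\in\Hyp$ and $X\in\{X_1,\ldots,X_n\}$. The \emph{degree} is the
largest degree of a product~$Q_jP_j$. The \emph{monomial size} is the
number of monomials of~$Q_jP_j$, summed over~$j$. The system is sound,
since an assignment that satisfies~$\Hyp$ makes every product
non-negative.

\section{Circular Resolution vs Sherali-Adams}

Fix a set of hypotheses~$\Hyp$ and a goal clause~$A$. A clause is
\emph{initial} if it contains a clause of~$\Hyp$ or is a tautology, and
$\Hyp^*$ is the set of initial clauses. Thus a proof from~$\Hyp^*$ is a
proof from~$\Hyp$ in which hypotheses and axioms may be weakened in one
step.

\begin{theorem}\label{thm:main}
Circular Resolution and Sherali-Adams are polynomially equivalent. More
precisely, the following conversions can be done in polynomial time.
\begin{enumerate}\itemsep=0pt
\item A Circular Resolution proof of~$A$ from~$\Hyp$, or even
from~$\Hyp^*$, of length or size~$s$ and width~$w$ converts into a
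Sherali-Adams proof of~$A$ from~$\Hyp$ of monomial size~$O(s)$ and
degree at most~$w$.
\item A Sherali-Adams proof of~$A$ from~$\Hyp$ of monomial size~$s$ and
degree~$d$ converts into a Circular Resolution proof of~$A$
from~$\Hyp^*$ of length at most~$4s$, and into one from~$\Hyp$ of
length~$O(s(d+1))$. Both have width at most~$d$.
\end{enumerate}
\end{theorem}

In~\cite{AL} the bound in Part~2 is given simply as~$O(s)$. The
construction there also spends up to~$d$ splits on each weakening, so
that bound has to be read as a bound on length with a weakening counted
as one step. This is our bound~$4s$. If every split is counted, the
linear bound is false: Section~\ref{sec:cost} shows that length
$\Omega(sd)$ can be necessary. That section is not used in the proof of
the theorem.

\subsection{Balance Vectors}

Consider real vectors indexed by the non-initial clauses and ordered
coordinatewise. Let~$[C]$ be the unit vector of~$C$ if~$C$ is not
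initial, and let $[C]:=0$ if it is. In a pre-proof with a flow
assignment, let~$B(C)$ be the sum of the balances of the vertices
labelled~$C$, and call $\sum_C B(C)[C]$ the \emph{balance vector}. Put
\[
\delta(D,X):=[D\vee X]+[D\vee\bar X]-[D].
\]
Per unit of flow, a split on~$(D,X)$ with both its conclusions
contributes $\delta(D,X)$ to the balance vector, a cut contributes
$-\delta(D,X)$, and an axiom contributes~$0$.

Call $(D,X)$ \emph{degenerate} if~$D$ contains~$X$ or~$\bar X$. Then one
of $D\vee X$ and $D\vee\bar X$ equals~$D$ and the other is a tautology,
so
\begin{equation}
\delta(D,X)=0\quad\text{for degenerate }(D,X). \label{eqn:degenerate}
\end{equation}

\subsection{Simulation by Sherali-Adams}

\begin{lemma}\label{lem:by}
If~$A$ has a Circular Resolution proof from~$\Hyp^*$ of length or
size~$s$ and width~$w$, then it has a Sherali-Adams proof from~$\Hyp$ of
monomial size~$O(s)$ and degree at most~$w$.
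\end{lemma}

\begin{proof}
An initial clause~$C$ has a Sherali-Adams proof of degree~$|C|$ and
monomial size at most~$5$. According to whether $C\supseteq H\in\Hyp$ or
$M_C=MX\bar X$, it is
\begin{equation}
T(C)=M_{C\setminus H}\,T(H)\qquad\text{or}\qquad
T(C)=MX(1-X-\bar X)+M(X^2-X). \label{eqn:initial}
\end{equation}
So assume that~$A$ is not initial. Then $B(A)>0$, and $B(C)\geq0$ for
all non-initial~$C$. These inequalities still hold after we restore the
omitted conclusions of splits. By~\eqref{eqn:degenerate}, they also hold
after we then delete the axioms and the degenerate inferences. The
remaining inferences have width at most~$w$, because the two conclusions
of a non-degenerate split are equally wide.

For non-degenerate $(D,X)$ we have
$T(D\vee X)+T(D\vee\bar X)-T(D)=M_D(1-X-\bar X)$. Summing over the
remaining inferences~$v$, where~$v$ is on $(D_v,X_v)$, gives
\begin{equation}
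\sum_C B(C)\,T(C)=\sum_v \pm F(v)\,M_{D_v}(1-X_v-\bar X_v),
\label{eqn:count}
\end{equation}
with~$+$ for splits and~$-$ for cuts. Move the terms with $C\neq A$ to
the right. If $B(C)\geq0$, then $-B(C)T(C)=B(C)M_C\cdot1$ is an allowed
product. If $B(C)<0$, then~$C$ is initial and we
substitute~\eqref{eqn:initial}. Dividing by~$B(A)$ gives a Sherali-Adams
proof of~$A$ of degree at most~$w$.

After collecting like terms in~\eqref{eqn:count}, this proof has $O(1)$
monomials for each distinct pair $(D_v,X_v)$. The number of pairs is at
most the length. It is also at most the size, since a pair is determined
by a clause of the given proof and one of its literals.
\end{proof}

\subsection{Simulation of Sherali-Adams}

\begin{lemma}\label{lem:of}
If~$A$ has a Sherali-Adams proof from~$\Hyp$ of monomial size~$s$ and
degree~$d$, then it has a Circular Resolution proof from~$\Hyp^*$ of
length at most~$4s$ and width at most~$d$.
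\end{lemma}

\begin{proof}
Let the proof be~\eqref{eqn:sa}. If~$A$ is initial, then it is its own
proof, of width $\deg T(A)\leq d$. Assume that it is not.

For each~$j$ with $P_j=\pm(1-X-\bar X)$, select the terms~$aM$ of~$Q_j$
that contain neither~$X$ nor~$\bar X$. For each selected term create an
inference on $(C_M,X)$ with flow~$a$: a split if the sign is~$+$, and a
cut if it is~$-$. Use one formula-vertex for each clause that occurs.
Setting $X=\bar X=0$ shows that each selected monomial occurs
in~$Q_jP_j$. Hence there are at most~$s$ inferences and~$4s$ vertices.
The width is at most~$d$, since
$|C_M|+1\leq\deg Q_j+1=\deg(Q_jP_j)$.

To compute the balances, let~$\pi$ be the linear map from polynomials to
vectors that is given on monomials by $\pi(M):=-[C_M]$. For every
monomial~$M$, writing $D:=C_M$, we have
\begin{equation}
\begin{aligned}
\pi(M\cdot1)&=-[D]\leq0,\\
\pi(M\cdot T(H))&=[D\vee H]=0\qquad\text{for }H\in\Hyp,\\
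\pi(M\cdot(X-X^2))&=-[D\vee\bar X]+[D\vee\bar X]=0,\\
\pi(M\cdot(1-X-\bar X))&=\delta(D,X).
\end{aligned}
\label{eqn:four}
\end{equation}
Apply~$\pi$ to~\eqref{eqn:sa}, expanding each~$Q_j$ into its terms. The
selected terms add up to the balance vector. Every other term
contributes a vector that is at most~$0$, by~\eqref{eqn:four}
and~\eqref{eqn:degenerate}. Therefore
\[
\sum_C B(C)[C]\;\geq\;\pi(T(A))\;=\;[A].
\]
So~$A$ has balance at least~$1$, and every source is initial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to pass from~$\Hyp^*$ to~$\Hyp$ in Lemma~\ref{lem:of}.
Let~$u$ be a source with label $C\notin\Hyp$ and balance~$-b$. Start
from a hypothesis or an axiom contained in~$C$, and add the missing
literals by at most~$d$ splits. Use new vertices except for the final
conclusion~$u$, and give every new inference flow~$b$. Now~$u$ has
balance~$0$, and the only possible new source is the hypothesis. Doing
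this for all such~$u$ keeps the width at most~$d$ and gives
length~$O(s(d+1))$. If the proof is a single vertex labelled
$A\in\Hyp^*\setminus\Hyp$, do the same for it with $b=1$. All the
constructions above run in polynomial time.
\end{proof}

\subsection{The Cost of Weakening}\label{sec:cost}

The identity $T(X_1\vee\cdots\vee X_d)=\bar X_2\cdots\bar X_d\cdot T(X_1)$
adds $d-1$ literals with a single monomial, whereas a split adds only
one. We show that this difference can force the full factor~$d$, even
for \emph{refutations}, that is, proofs of the empty clause.

\begin{proposition}
For every $k=2^r\geq4$ there is a set of clauses~$\Hyp$ that has a
Sherali-Adams refutation of monomial size~$O(k)$ and degree~$O(k)$, and
all of whose Circular Resolution refutations have length at
least~$k^2/4$.
\end{proposition}

\begin{proof}
Take variables $Z_1,\ldots,Z_r$, and~$Y_b$ for $b\in\{0,1\}^r$. For
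$a\in\{0,1\}^r$, let~$E_a$ be the clause on the $Z$-variables that is
false exactly when $Z=a$. Let~$\Hyp$ consist of the~$k$ unit
clauses~$Y_b$ and the~$k$ clauses
\[
W_a:=E_a\vee\bigvee_{b\,:\,a\cdot b\text{ odd}}\bar Y_b .
\]

Put $N:=\bigvee_b\bar Y_b$. The clauses $N\vee E_a$ are initial, and a
tree of $k-1$ cuts derives~$N$ from them. Another~$k$ cuts remove the
literals of~$N$ one at a time; in each, the second premise contains
some~$Y_b$ and so is initial. With unit flows this is a refutation
from~$\Hyp^*$ of length~$O(k)$ and width $k+r$. Lemma~\ref{lem:by} gives
the upper bound.

Now take a Circular Resolution refutation from~$\Hyp$. Passing to the
component of the goal vertex, we may assume that its underlying
undirected graph is connected. Every~$W_a$ occurs in it. Indeed, the
other hypotheses are satisfied by setting $Z=a$ and all $Y_b=1$, and
circular proofs are sound by Lemma~\ref{lem:by}.

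Measure the distance between clauses by the size of their symmetric
difference. Distinct clauses~$W_a$ and~$W_{a'}$ are at distance at
least~$k/2$, since $a\cdot b$ and $a'\cdot b$ differ in parity for half
of all~$b$. A premise and a conclusion of one inference are at distance
at most~$1$. By connectivity, for each~$a$ and each integer
$0\leq i<k/4$, some clause of the refutation is at distance exactly~$i$
from~$W_a$. These $k^2/4$ clauses are distinct by the triangle
inequality.
\end{proof}

\section{Concluding Remarks}

The construction in Lemma~\ref{lem:of} does no arithmetic: the flows are
coefficients of the given proof, copied unchanged. It never looks at the
multipliers of the hypotheses, of~$\pm(X-X^2)$, or of~$1$.

One may also leave out the selected terms for which~$C_M$ is a
tautology, since $\delta(C_M,X)=0$ for them. If~$A$ is not a tautology,
the resulting circular proof contains no tautology at all. Translating
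it back by Lemma~\ref{lem:by} then never uses the second identity
in~\eqref{eqn:initial}. For such goals, therefore, the polynomials
$\pm(X-X^2)$ can be removed from Sherali-Adams with no increase in degree
and only a constant-factor increase in monomial size.

\end{document}
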